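# Exact trajectories from non-Markovian, non-stationary master equations for weather and other driven systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** State-based generalized master equations (GMEs) describe non-Gaussian, heteroskedastic fluctuations using two-time statistics alone. A recent protocol turns them into a weather generator, but only when each season is stationary and the memory lasts a single step. Here, we remove both restrictions. We first show that a stable GME with valid transition matrices need not describe any stochastic process. We then give a closed-form generator that reproduces the histogram on every day and the transition matrix between every pair of days, under arbitrary driving, at a cost linear in the memory length. It applies under an explicit inequality on the kernel, which is optimal for two-step memory. For periodic driving, we solve the problem up to its boundary case, including for banded transition matrices. One threshold separates the GMEs with no trajectories from those for which we construct an exact ergodic generator, and linear programs on $L$ days locate it to relative accuracy $O(\log L/L)$. All results are analytical.

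## I. Introduction

Reduced models of driven, dissipative systems are often needed for their trajectories. A crop or energy model takes a sequence of daily temperatures as input, and an equation for probabilities cannot replace that sequence. The generalized Langevin equation supplies trajectories, and does so successfully for weather when filtering leaves stationary Gaussian fluctuations [1]. Sayer and Montoya-Castillo [2] showed that the record of Boulder, Colorado, lacks this simplicity. They grouped the year into seasons with similar histograms, assumed stationarity within each, and described each season's transition probability matrix (TPM) with a GME. Their kernels could be cut off after one step, leaving a Markov state model (MSM) that is easy to sample. They left untreated both the sampling of a GME with longer memory and the transfer of memory between seasons.

Why is this step difficult? A GME prescribes only two-time probabilities. To *unravel* it, one must find a single process that has all of them, from every time origin. Markov renewal processes obey GMEs [3,4], but with time measured from an entry into a state, so their sliding-window TPMs generally differ. Discrete autoregressive, mixture-transition and additive chains [5–7] can match prescribed correlations only when a linear predictor stays within the range of probabilities, and we show below that this fails for a simple GME. Seasonal hidden Markov models [8] and memory-conditioned diffusion models [9] are flexible, but they are fitted to data and do not enforce a given set of TPMs.

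The closest rigorous work concerns the realizability of point-process correlations. Kuna, Lebowitz and Speer gave necessary and sufficient conditions as an infinite family of inequalities [10]. They also constructed processes at low density or for suitably bounded positive correlations [11], and further constructions cover particular correlation functions [12]. The general conditions do not supply a generator, and the constructions do not cover general multistate dynamics.

We prove two results. Result 1 is an inexpensive exact generator that needs neither stationarity nor periodicity and contains the MSM sampler of Ref. 2 as a special case. Result 2 decides which periodic GMEs can be unravelled and constructs their generator, everywhere except at the threshold itself.

## II. Driven kernels and the existence of trajectories

Let $x_t$ be the bin, one of at most $d$, occupied by the filtered temperature on day $t$. Its histogram is a row vector $\pi_t$ with positive entries. The TPM $C_{st}(i,j)$ is meant to equal $\mathbb P(x_t=j\mid x_s=i)$. We use the two-time form [13] of the transfer tensor equation [14],

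$$
C_{st}=\sum_{u=s}^{t-1}C_{su}K_{ut},\qquad C_{ss}=I,\qquad K_{ut}=0\ \text{ for } t-u>m. \tag{1}
$$

Measured TPMs at lags up to $m$ determine the kernel recursively, and Eq. (1) extends them to all lags. Write $P_t=K_{t-1,t}$ for the one-step stochastic matrix. Consistent measurements obey $C_{st}\mathbf 1=\mathbf 1$ and $\pi_sC_{st}=\pi_t$, so induction on the lag gives

$$
\pi_{t-1}P_t=\pi_t,\qquad K_{st}\mathbf 1=0,\quad \pi_sK_{st}=0\quad (t-s\ge2). \tag{2}
$$

By a GME we mean Eq. (1) with any kernel that obeys Eq. (2).

It helps to subtract the uncorrelated part, $\Pi_{st}=\mathbf 1\pi_t$. Set $A_{t-1,t}=P_t-\Pi_{t-1,t}$, and $A_{st}=K_{st}$ at longer lags. Iterating Eq. (1) expresses $C_{st}$ as a sum of kernel products over increasing sequences of days. By Eq. (2), any product of an $A$ with a $\Pi$ vanishes. Therefore

$$
C_{st}=\Pi_{st}+\sum_{n\ge1}\ \sum_{s=u_0<\dots<u_n=t}A_{u_0u_1}\cdots A_{u_{n-1}u_n}. \tag{3}
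$$

Does every well-behaved GME have trajectories? Consider two equally likely states, $x_t=\pm1$, with

$$
A_{t-1,t}=k_1(I-\Pi),\qquad A_{t-2,t}=k_2(I-\Pi),\qquad k_1>0,\quad k_1+|k_2|<1. \tag{4}
$$

The autocorrelation obeys $\gamma_n=k_1\gamma_{n-1}+k_2\gamma_{n-2}$, with $\gamma_0=1$ and $\gamma_1=k_1$. Every TPM is therefore stochastic, and correlations decay exponentially. With $k(z)=k_1z+k_2z^2$, the power spectrum is

$$
2\,\mathrm{Re}\frac1{1-k(e^{i\omega})}-1=\frac{1-|k(e^{i\omega})|^2}{|1-k(e^{i\omega})|^2}>0. \tag{5}
$$

However, every sequence of signs satisfies $x_0x_1+x_1x_2-x_0x_2\le1$, the Leggett–Garg inequality [15]. Averaging gives $2\gamma_1-\gamma_2\le1$, or

$$
k_2\ge-(1-k_1)^2. \tag{6}
$$

The choice $k_1=1/2$, $k_2=-2/5$ thus passes the usual checks of stability and positivity but describes no process. Some condition on the kernel is unavoidable.

## III. Interleaved strands with time-dependent memory

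Equation (3) suggests that information travels along chains of linked days. We make these links explicit. Define

$$
w_{st}=\max_{i,j}\frac{-A_{st}(i,j)}{\pi_t(j)},\qquad M_{st}=\Pi_{st}+\frac{A_{st}}{w_{st}}. \tag{7}
$$

The rows of $A_{st}$ sum to zero, so $w_{st}>0$ unless $A_{st}=0$, in which case we omit the link. Whatever the signs in the kernel, $M_{st}$ is stochastic and $\pi_sM_{st}=\pi_t$. Next, define survival probabilities and hazards,

$$
\sigma_{st}=1-\sum_{s<u<t}w_{su},\qquad h_{st}=\frac{w_{st}}{\sigma_{st}}, \tag{8}
$$

with $h_{st}=0$ for omitted links.

The generator keeps a list of *open* days, which is empty at the start. On day $t$ it does the following.

1. It chooses at most one open day as the parent, selecting $s$ with probability $h_{st}$.
2. If $s$ is chosen, it draws $x_t$ from row $x_s$ of $M_{st}$ and closes $s$. If no day is chosen, it draws $x_t$ from $\pi_t$.
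3. It marks $t$ as open.

**Result 1.** *Suppose that $\sigma_{st}>0$ whenever $w_{st}>0$, and that*

$$
H_t=\sum_{s=t-m}^{t-1}h_{st}\le1\quad\text{for every }t. \tag{9}
$$

*Started on any day $t_0$, the generator has histograms $\pi_t$ and TPMs $C_{st}$ for all $t_0\le s<t$. Each step costs $O(m+d)$ operations. If the model is periodic and $\max_tH_t<1$, the phase-resolved pair frequencies along one trajectory converge almost surely to the prescribed values.*

*Proof.* Equation (9) ensures that step 1 is always possible. Fix all parent choices up to and including day $s$. Day $s$ is then open. While it remains open, it is chosen on day $u$ with probability $h_{su}$, regardless of the other choices. Since $\sigma_{s,u+1}=\sigma_{su}(1-h_{su})$, it becomes the parent of $t$ with conditional probability $\sigma_{st}h_{st}=w_{st}$. Conditioning successively on days $u_{n-1},\dots,u_0$ gives

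$$
\mathbb P(u_0\to u_1\to\dots\to u_n)=w_{u_0u_1}\cdots w_{u_{n-1}u_n}. \tag{10}
$$

Each day has at most one parent and one child, so the links divide time into disjoint strands. The links do not depend on the states. Given the links, the strands are independent Markov chains, and each $x_t$ has law $\pi_t$.

If $s$ and $t$ lie on different strands, their conditional TPM is $\Pi_{st}$. Otherwise exactly one chain of links joins them, and their conditional TPM is

$$
M_{u_0u_1}\cdots M_{u_{n-1}u_n}=\Pi_{st}+\frac{A_{u_0u_1}\cdots A_{u_{n-1}u_n}}{w_{u_0u_1}\cdots w_{u_{n-1}u_n}}.
$$

Averaging with Eq. (10) gives Eq. (3). Only the last $m$ days can be parents, which gives the cost.

Finally, whatever the past, $m$ successive days have no parent with probability at least $(1-\max_t H_t)^m$. This event erases all memory. Indicators of a given pair of states, taken in successive periods, therefore have a constant mean and geometrically decaying covariances. They obey the strong law of large numbers. ∎

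For $m=1$, Eq. (9) always holds and the generator is the MSM.

How much further memory is allowed? Suppose that $P_t(i,j)\ge\alpha\pi_t(j)$ with $\alpha>0$, so that $w_{t-1,t}\le1-\alpha$. Suppose also that $w_{t-k,t}\le v_k$ for $k\ge2$. Then Eq. (9) holds whenever

$$
\tau\equiv\sum_{k\ge2}v_k\le\alpha(1-e^{-\alpha})=\alpha^2-O(\alpha^3). \tag{11}
$$

To see this, put $a_k=\alpha-\sum_{2\le j<k}v_j$, so that $0<a_k\le\sigma_{t-k,t}$. Then $h_{t-k,t}\le v_k/a_k\le\log(a_k/a_{k+1})$. Summing gives $H_t\le1-\alpha+\log[\alpha/(\alpha-\tau)]\le1$. Neither $m$, $d$ nor the speed of the drive appears in Eq. (11).

These conditions are sharp. For Eq. (4), the weights are $k_1$ and $|k_2|$, and Eq. (9) reads $|k_2|\le(1-k_1)^2$. For negative $k_2$ this is precisely the necessary condition, Eq. (6). No criterion based on the weights can therefore improve on Eq. (9) for stationary two-step memory. Likewise, no bound larger than $\alpha^2$ can replace Eq. (11) when $\alpha<1$.

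The same example separates strands from the linear generators of Refs. 5–7. For two symmetric states, those generators have $\mathbb E[x_t\mid\text{past}]=\sum_n\phi_nx_{t-n}$. This defines probabilities for all histories only if $\sum_n|\phi_n|\le1$. The $\phi_n$ must be the linear prediction coefficients, which the spectrum fixes. For $k_1=1/2$ and $k_2=-1/4$, factorizing Eq. (5) gives

$$
1-\sum_n\phi_nz^n=\frac{1-z/2+z^2/4}{1+\zeta z},\qquad \zeta=\frac{11-\sqrt{105}}4 .
$$

The coefficients alternate in sign, so $\sum_n|\phi_n|=7/[4(1-\zeta)]-1\approx1.16$. No such chain, of any order, unravels this GME, whereas Result 1 does.

The allowed memory can also matter physically. For $k_1=1/2$ and $k_2=+1/4$, Eq. (5) shows that the variance of an $n$-day mean is asymptotically $7/n$. The MSM with the same histogram and one-day TPM gives $3/n$. Underestimating the variance of long averages is a known fault of weather generators [16].

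## IV. Periodic driving and the unravelling threshold

Strands have one important limitation. If $P_t$ has a zero entry, then $w_{t-1,t}=1$ and Eq. (9) leaves no room for memory on day $t$. Finely resolved temperature matrices are banded [2]. We now treat such matrices, together with memory of any strength.

Let the model have period $S$, with $S=1$ describing a stationary system. Write $|R|$ for the sum of the absolute entries of $R$. We make two assumptions.

- **Relaxation.** $|C_{st}-\Pi_{st}|\le c\rho^{t-s}$ for some $c$ and some $\rho<1$.
- **Connectivity.** For each $t$, the bipartite graph that joins $i$ to $j$ when $P_t(i,j)>0$ is connected. This holds, for example, if the system can always stay in its bin or move to an adjacent one.

Let $\mu$ be the path law of the MSM, and let $B_{st}=P_{s+1}\cdots P_t$ be its TPMs. The effect of memory is the Chapman–Kolmogorov defect, which we measure by

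$$
\Delta_{st}=\mathrm{diag}(\pi_s)(C_{st}-B_{st}),\qquad \|\Delta\|=\sum_{s=0}^{S-1}\sum_{t>s}(t-s)|\Delta_{st}|. \tag{12}
$$

Each $\Delta_{st}$ has zero row and column sums. If $\Delta=0$, the MSM is already an unravelling, so we assume otherwise.

We now vary the strength of the memory. Let $\lambda^*$ be the supremum of those $\lambda\ge0$ for which some process has the pair distributions

$$
\mathrm{diag}(\pi_s)B_{st}+\lambda\Delta_{st}\qquad\text{for all }s<t. \tag{13}
$$

The MSM is $\lambda=0$ and the GME is $\lambda=1$. Define $\lambda_L$ in the same way using only days $0,\dots,L$, where $L$ is a multiple of $S$. It is the value of a finite linear program whose unknowns are $\lambda$ and the path probabilities.

**Result 2.** *Under the two assumptions, the following hold.*

*(a) $\lambda_L$ decreases to $\lambda^*$, and an unravelling exists if and only if $\lambda^*\ge1$. If none exists, a finite linear program shows this.*

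*(b) If $\lambda^*>1$, a finite linear program yields a generator that is exact on every day and at every lag. Its phase-resolved pair frequencies converge almost surely along one trajectory.*

*(c) The MSM alone determines finitely many linear constraints on $\Delta$ and a constant $c_*>0$. If a constraint fails, $\lambda^*=0$. Otherwise,*

$$
\frac{c_*}{\|\Delta\|}\le\lambda^*\le\lambda_L\le\lambda^*\left[1+O\!\left(\frac{\log L}{L}\right)\right]. \tag{14}
$$

*(d) Suppose that every day has the same $d$ bins, and that $P_t(i,j)>0$ exactly when $|i-j|\le\beta$, for some $\beta\ge1$. Then the constraints say only that $C_{st}(i,j)=0$ for $|i-j|>\beta(t-s)$.*

Part (a) is the usual compactness criterion for realizability, as in Ref. 10. Parts (b)–(d) are the new content. Equation (1) preserves the band condition in (d) if the measured TPMs satisfy it. Every such banded GME with $\|\Delta\|<c_*$ therefore has an exact generator, however long its memory lasts.

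The generator joins finite *windows* of trajectory at shared endpoints. Joining arbitrary windows would distort the correlations across each junction. We avoid this by requiring each endpoint to have exactly the MSM's pair distribution with every other day of its window. The defects of different windows then simply add. One main window supplies nearly all of $\Delta$, and rare *patch* windows each supply the remainder at one pair of days. The Supporting Information gives the construction and the proof.

At the boundary $\lambda^*=1$ a process exists, but we do not construct an exact ergodic generator. Applying (b) to $(1-\varepsilon)\Delta$ reproduces every row of every TPM within total variation $\varepsilon$.

## V. Seasonal memory and weather generation

These results extend the protocol of Ref. 2 without requiring higher-order statistics. After filtering the record and labelling its seasons, one proceeds as follows.

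1. Divide each season's fluctuation distribution into $d$ equally probable bins. Then $\pi_t$ is uniform, and the bin edges carry the heteroskedasticity and the skewness.
2. Estimate each season's TPMs up to lag $m$, balanced to be doubly stochastic, and extract its kernel. Let $K_{t-k,t}$ be the lag-$k$ kernel of the season containing $t$.
3. Use strands if Eq. (9) holds. Otherwise, for a periodic calendar, apply Result 2.
4. Draw the fluctuation from the current season's distribution restricted to bin $x_t$, and add the baseline.

Because $\pi_t$ is uniform, every sequence of seasons satisfies Eq. (2). Within a season, the generated TPMs are those of that season's GME. Across a boundary they are given by Eq. (1), so memory passes between seasons with no additional parameters. The full non-Gaussian distribution is exact even on the first day of a season, where an MSM on fixed bins would still be relaxing from the previous histogram.

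Seasons now serve only to pool data. One may instead use kernels and bin edges that change daily, since neither result assumes stationarity over any interval.

For strands, errors in the estimated kernel also remain bounded at long lags. Let $\|\cdot\|_0$ be the $\ell^1$ operator norm on row vectors that sum to zero, so that $\|A_{st}\|_0\le w_{st}$ by Eq. (7). Suppose that two kernels $A$ and $\hat A$ share their histograms, that both have $\sum_tw_{st}\le W<1$, and that $\sum_t\|A_{st}-\hat A_{st}\|_0\le\varepsilon$, for every $s$. Replacing one factor at a time in Eq. (3) gives

$$
\sum_{t>s}\|C_{st}-\hat C_{st}\|_0\le\sum_{n\ge1}nW^{n-1}\varepsilon=\frac{\varepsilon}{(1-W)^2}. \tag{15}
$$

Unravelling adds nothing to this error.

## VI. Discussion and Conclusions

We have shown that a state-based weather generator needs neither Markovianity nor seasonal stationarity. What it needs is that the two-time statistics be compatible with one another, a property that stability and positivity do not ensure. Equation (9) is a quick sufficient test and comes with a generator almost as cheap as an MSM. The threshold $\lambda^*$ is the exact test for periodic models.

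Three limitations remain. First, we have not analyzed station data. Ref. 2 found one-step memory adequate for Boulder at its resolution, and we claim no improvement in forecasts there. Our gain concerns records and coarse-grainings in which memory is resolved. Second, the linear programs of Result 2 grow exponentially with $L$, and $c_*$ may be small. The general existence problem is NP-hard (see Methods), so strands are the practical choice whenever they apply. Third, a GME generally does not fix three-time statistics. Quantities such as the duration of cold spells can depend on the unravelling and must be validated separately.

Nothing in the derivations is specific to temperature. They apply equally to memory-kernel models of biomolecules and of driven soft matter.

## VII. Methods

**Deciding and constructing.** For $L=S,2S,\dots$, solve two linear programs. The first computes $\lambda_L$, and we stop if $\lambda_L<1$. The second minimizes the cost in Eq. (S4) over windows on $[0,L]$, and we stop if the cost is below one. Its unknown is the nonnegative measure $\theta\Gamma$, its constraints are linear, and its objective is convex and piecewise linear. Lags above $L$ contribute a constant, which we replace by its geometric upper bound. A window can be repeated without changing its yield, so a solution at one length persists at all multiples of that length. By the proof of Result 2, the search ends whenever $\lambda^*\ne1$. If the constraints hold and $\|\Delta\|<c_*$, the fixed windows of Lemma 3 suffice.

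**Sampling patches.** Propose a path from the MSM, starting at the current state. Accept it with probability equal to half its density under Eq. (S5) relative to $\mu$. Two proposals are needed on average.

**Hardness.** Deciding whether a matrix lists the pair correlations of $n$ random signs is NP-hard [17]. Place these signs on alternate days of a period $S=2n$, use uniform histograms, and prescribe zero correlation for every other pair of days. Equation (3) gives a kernel that vanishes between different periods. If the signs exist, we can symmetrize them by a global flip, draw each period independently, and fill the other days with fair coins. The converse is immediate. Deciding whether $\lambda^*\ge1$ is therefore NP-hard.

## Supporting Information

### A. Origins of the constructions

Drawing the present state from a randomly chosen earlier day is the idea behind Refs. 5 and 6. Interleaved Markov chains have been studied in information theory [18], and dividing by a survival probability is a standard device in online matching [19]. Result 1 combines these ideas. Its key observation is that allowing each day only one child reproduces the expansion in Eq. (3) term by term. The ergodicity argument in Sec. D uses Nummelin's splitting [20].

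### B. Neutral windows

Below, $c$ denotes constants independent of $L$ and of the lag.

If a function $g(x_t)$ has zero conditional variance given $x_{t-1}$, it is constant on the successors of each state. By connectivity, it is then constant. Hence $P_t$ and its time reversal strictly contract mean-zero functions in the $L^2$ norms of the histograms. By periodicity, the MSM relaxes geometrically in both directions of time. We enlarge $\rho<1$ to cover this rate, so that $|\Delta_{st}|\le c\rho^{t-s}$.

Choose $n_0\ge1$ such that $B_{st}\ge\Pi_{st}/2$ entrywise whenever $t-s\ge n_0$, and put $n_1=n_0+2$. A pair of days is *short* if its lag is below $n_1$, and *long* otherwise.

Call a path law *admissible* if it has the histograms and one-step TPMs of $\mu$. It then gives no weight to finite paths that $\mu$ forbids. Its *defect* at $(s,t)$ is its pair distribution minus that of $\mu$.

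A *neutral window* is an admissible law $\Gamma$ on an interval $[a,b]$, with $a$ and $b$ multiples of $S$, whose defect $D^\Gamma_{st}$ vanishes if $s=a$ or $t=b$. Its length is $\ell=(b-a)/S$ periods. Its *yield* is its defect per period,

$$
Y_{st}=\frac1\ell\sum_{n\in\mathbb Z}D^\Gamma_{s+nS,\,t+nS}, \tag{S1}
$$

where pairs not contained in the window contribute zero.

Join neutral windows end to end, drawing each conditionally on its first state. A pair within one window has that window's defect. For any other pair, the TPM factorizes at the intervening junctions. Each factor is an MSM matrix by neutrality, so the defect vanishes.

In particular, repeating a neutral window gives a neutral window with the same yield. Any two windows can be repeated to a common length and then mixed. The set $\mathcal Y$ of yields is therefore convex, and the MSM window shows that it contains zero. Let $V$ be the finite-dimensional space spanned by the short parts of yields. The constraints in Result 2(c) are that the short part of $\Delta$ lies in $V$.

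### C. Three lemmas

**Lemma 1 (changing one pair).** *There is a constant $\kappa$, depending only on the MSM, with the following property. Take a finite interval, a long pair $(s,t)$ in it, and a matrix $R$ with zero row and column sums. Then some signed path measure $G$, with $-\kappa|R|\mu\le G\le\kappa|R|\mu$, has pair marginal $R$ at $(s,t)$ and zero at every other pair.*

*Proof.* Let $I_s$ contain those of the days $s-1,s,s+1$ that lie in the interval. Consider sums $\varphi=\sum_{r\in I_s}g_r(x_r)$ of mean-zero functions. If $\varphi=0$ almost surely under $\mu$, its last term has zero conditional variance and so vanishes. Repeating the argument shows that all terms vanish. The quadratic form $\mathbb E_\mu\varphi^2$ is thus positive definite, and the associated map $(g_r)\mapsto(\mathbb E_\mu[\varphi\mid x_r])_{r\in I_s}$ is invertible on mean-zero functions. We can therefore choose $\varphi_i$ with

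$$
\mathbb E_\mu[\varphi_i\mid x_s]=\frac{\mathbf 1\{x_s=i\}}{\pi_s(i)}-1,\qquad \mathbb E_\mu[\varphi_i\mid x_r]=0\quad(r\ne s). \tag{S2}
$$

The Markov property extends the second identity from $I_s$ to the whole interval. Choose $\psi_j$ in the same way around $t$. By periodicity only finitely many cases occur, so all these functions are bounded by one constant $c_0$.

Now set

$$
\mu'=\frac{\pi_{t-1}(x_{t-1})}{B_{s+1,t-1}(x_{s+1},x_{t-1})}\,\mu\le2\mu,\qquad G=\sum_{i,j}R(i,j)\,\varphi_i\psi_j\,\mu'. \tag{S3}
$$

The bound holds with $\kappa=2c_0^2$. Under $\mu'$, the path up to $s+1$ and the path from $t-1$ onward are independent. Each has its MSM law, and a Markov bridge joins them.

Consider a pair $r<r'$. If $r'\le t-1$, condition on the path up to $t-1$. Each $\psi_j$ then has mean zero, so the marginal vanishes. If $r\ge s+1$, condition on the path from $s+1$ onward and use $\varphi_i$ in the same way. Otherwise $r\le s$ and $r'\ge t$, and the expectation factorizes. By Eq. (S2), it vanishes unless $(r,r')=(s,t)$. There its $(k,l)$ entry is

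$$
\sum_{i,j}R(i,j)[\delta_{ik}-\pi_s(k)][\delta_{jl}-\pi_t(l)]=R(k,l).\qquad∎
$$

**Lemma 2 (making a window neutral).** *Suppose that an admissible law on $[0,L]$, with $L\ge2$ a multiple of $S$, has a defect that agrees there with a periodic family $D$. Then some $Y\in\mathcal Y$ satisfies*

$$
|Y_{st}-D_{st}|\le c\,\frac{k+\log L}{L}
$$

*at each lag $k=t-s$, provided $D$ is bounded. If $|D_{st}|\le c\rho^k$, the bound gains a factor $\rho^k$, and so $\|Y-D\|=O(\log L/L)$.*

*Proof.* Extend the law to $[-p,L+p]$ by running the MSM backward from day $0$ and forward from day $L$. Here $p\ge n_1$ is a multiple of $S$. Call the result $Q$.

Let $s'$ and $t'$ be the points of $[0,L]$ nearest to $s$ and $t$. The defect of $Q$ at $(s,t)$ is zero if $s'=t'$. Otherwise it is $D_{s't'}$ propagated outward by the MSM. Since $D_{s't'}$ has zero row and column sums, this defect has size at most

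$$
c\rho^{(s'-s)+(t-t')}|D_{s't'}|.
$$

The nonzero defects that involve an endpoint are therefore all long. Their total size is $e\le c(L+p)\rho^p$. Choose $p=O(\log L)$ so that $e\le1/L$.

Let $G$ be the sum of the measures from Lemma 1 that cancel these defects. It has zero mass, and $G+\kappa e\mu\ge0$. Hence

$$
\Gamma=\frac{Q+G+\kappa e\mu}{1+\kappa e}
$$

is a neutral window. Away from the endpoints, its defect is that of $Q$ divided by $1+\kappa e$.

It remains to evaluate Eq. (S1) with $\ell=(L+2p)/S$. Between $(L-k)/S-1$ and $\ell$ translates of a lag-$k$ pair lie inside $[0,L]$. Together they contribute $D_{st}[1-O((k+p)/L)]$. Any other translate with a nonzero defect straddles $0$ or $L$, and there are at most $2k$ of these. Each has size at most $2$, or at most $c\rho^k$ when $D$ decays geometrically. Dividing by $\ell$ gives both bounds. ∎

**Lemma 3 (room around the MSM).** *The short parts of yields contain a neighborhood of zero in $V$.*

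*Proof.* Take $Y\in\mathcal Y$. Repeat its window indefinitely and shift it by a uniformly random number of periods between $0$ and $\ell-1$. This gives an admissible periodic process $Q$ with defect $Y$.

On blocks of $n_1$ consecutive days, $(1+\varepsilon)\mu-\varepsilon Q$ is nonnegative for small $\varepsilon>0$, because $Q$ uses only paths that $\mu$ allows. These block laws are periodic and agree on overlaps. They therefore define an admissible periodic Markov chain of order $n_1-1$, whose short defect is that of $-\varepsilon Y$. By Lemma 2, this short defect is a limit of short parts of yields.

Apply this to yields whose short parts form a basis of $V$. By convexity, the closure of the set of short parts contains a neighborhood of zero in $V$. A finite-dimensional convex set has the same relative interior as its closure [21], which completes the proof. ∎

### D. The window generator

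For a periodic family $D$ of matrices with zero row and column sums, define the cost

$$
q(D)=\inf\big\{\theta+2\kappa\|D-\theta Y\|:\ \theta\ge0,\ Y\in\mathcal Y,\ D=\theta Y\text{ on short pairs}\big\}. \tag{S4}
$$

We show that $q(D)<1$ gives an exact generator with defect $D$. Choose $\theta$ and $Y$ with cost below one, and put $R=D-\theta Y$. We assign fractions of time to three kinds of neutral window.

- **Main window.** A window with yield $Y$ receives the fraction $\theta$.
- **Patches.** Take each long pair with $0\le s<S$ and $R_{st}\ne0$. Let $[a,b]$ be the shortest interval of whole periods with $a<s<t<b$. Its length satisfies $\ell_{st}\le(t-s)/S+2\le2(t-s)$. With $G$ from Lemma 1 for $R_{st}$, the law
$$
\Gamma_{st}=\mu+\frac{G}{\kappa|R_{st}|} \tag{S5}
$$
is neutral and lies between $0$ and $2\mu$. It receives the fraction $\kappa\ell_{st}|R_{st}|$. This fraction times its yield is $R_{st}$ at that pair and its translates, and zero elsewhere.
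- **Filler.** The fractions so far total at most $\theta+2\kappa\|R\|<1$. An MSM window of at least $n_0$ days receives the rest.

Write $f_\nu$ and $\ell_\nu$ for the fraction and length of window type $\nu$. Join windows whose types are independent, with probabilities proportional to $f_\nu/\ell_\nu$. Let the window covering the first period have type $\nu$ with probability $f_\nu$, with a uniformly random offset in periods.

The layout is then a stationary renewal process, in which type $\nu$ begins at any given multiple of $S$ with probability $f_\nu/\ell_\nu$. By Sec. B, the resulting process is admissible, and its defect is

$$
\sum_\nu f_\nu Y^{(\nu)}=\theta Y+R=D .
$$

For ergodicity, recall that $B\ge\Pi/2$ across a filler. We may therefore sample its final state first, drawing it afresh from $\pi_0$ with probability $1/2$, and then fill in the Markov bridge. The fresh draws cut the trajectory into cycles of finite mean length. These cycles form a stationary, one-dependent sequence, which is ergodic. Phase-resolved pair frequencies thus converge almost surely to constants. By bounded convergence, the constants are the prescribed probabilities.

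### E. Proof of Result 2

**Part (a).** The values of $\lambda$ feasible on $[0,L]$ form a closed interval that contains zero and shrinks as $L$ grows. It is bounded for large $L$ because $\Delta\ne0$. Suppose that $\lambda\le\lambda_L$ for every $L$. Shift the corresponding laws by whole periods so that their intervals exhaust $\mathbb Z$. A diagonal subsequence converges on every finite interval to a process that obeys Eq. (13). The converse follows by restriction. Hence the feasible values are exactly $[0,\lambda^*]$, with $\lambda^*=\lim_L\lambda_L$.

**Parts (b) and (c).** If $\lambda^*>0$, Lemma 2 shows that the short part of $\lambda^*\Delta$ is a limit of elements of $V$. The short part of $\Delta$ then lies in $V$. This proves that the constraints are necessary, and we assume from now on that they hold.

Because $\mathcal Y$ is convex, $q$ is positively homogeneous and subadditive. Also $q(Y)\le1$ for $Y\in\mathcal Y$.

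By Lemma 3, there is a basis of $V$ whose vectors and their negatives are all short parts of yields. Fix these finitely many yields. If a family $Z$ has its short part in $V$, a nonnegative combination of them matches that short part, with total weight at most $c\|Z\|$. Each fixed yield has finite norm, so

$$
q(Z)\le\|Z\|/c_* \tag{S6}
$$

for some $c_*>0$ that depends only on the MSM.

Section D realizes $\lambda\Delta$ whenever $\lambda q(\Delta)<1$. Therefore $\lambda^*\ge1/q(\Delta)\ge c_*/\|\Delta\|$.

In the other direction, apply Lemma 2 to a law that attains $\lambda_L$. Since $\lambda_L$ is bounded for large $L$, we obtain a yield $Y_L$ with $\|\lambda_L\Delta-Y_L\|=O(\log L/L)$. The short part of this difference lies in $V$. Subadditivity and Eq. (S6) give

$$
\lambda_L\,q(\Delta)\le q(Y_L)+q(\lambda_L\Delta-Y_L)\le1+O(\log L/L).
$$

Letting $L\to\infty$ shows that

$$
\lambda^*=1/q(\Delta), \tag{S7}
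$$

and Eq. (14) follows. In particular, $\lambda^*>1$ means $q(\Delta)<1$. Some finite window then has cost below one, and Sec. D supplies the generator.

**Part (d).** Admissible paths move at most $\beta$ bins per day, so the band condition is necessary. It suffices to show that $V$ contains every short family, zero at lag one, that has zero row and column sums and respects the band.

Fix a short pair with lag $k\ge2$. Let $R$ have zero row and column sums and vanish for $|i-j|>k\beta$. With $e_i$ the unit row vectors,

$$
R=\sum_{i,j<d}F(i,j)\,(e_i-e_{i+1})^{\mathsf T}(e_j-e_{j+1}),\qquad F(i,j)=\sum_{i'\le i,\ j'\le j}R(i',j').
$$

If $|i-j|\ge k\beta$, then $F(i,j)$ is a sum of complete rows or complete columns, so it vanishes. We need only produce the terms with $|i-j|<k\beta$. By symmetry of the band, we may take $i\le j$.

Put $l=\min(i+\beta,j)$ and $l'=\max(l,j+1-\beta)$. Then $l$ is within $\beta$ of both $i$ and $i+1$, and $l'$ is within $\beta$ of both $j$ and $j+1$. Moreover, $0\le l'-l\le(k-2)\beta$.

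Take an interval of whole periods that contains $s$ and $t$ in its interior. Consider paths that stay at $i$ before day $s$, follow one fixed allowed route from $l$ on day $s+1$ to $l'$ on day $t-1$, and stay at $j$ after day $t$. The choices

$$
(x_s,x_t)=(i,j),\ (i,j+1),\ (i+1,j),\ (i+1,j+1)
$$

give four paths of positive MSM probability. Add $+\varepsilon,-\varepsilon,-\varepsilon,+\varepsilon$ to their probabilities, with $\varepsilon>0$ small. The changes cancel in every pair marginal except $(s,t)$, where they give $\varepsilon(e_i-e_{i+1})^{\mathsf T}(e_j-e_{j+1})$. The result is a neutral window whose yield is a multiple of the required term. ∎
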